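\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{Toric Surfaces, a Hessian Bound and Calabi Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a toric K\"ahler surface with bounded Riemannian curvature whose
normalized symplectic potential $u$ has bounded integral over the boundary of the
moment polygon. We show by one-variable calculus that $D^2u\leq C\,D^2u_0$, where
$u_0$ is the Guillemin potential. Huang's estimates for the diameter and for
Donaldson's $M$-condition follow by integrating along a segment. The same
inequality gives a uniform spectral gap along the Calabi flow. As an application,
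we obtain a direct proof of Huang's theorem that, on an (analytic) relative
$K$-stable toric surface, a modified Calabi flow with uniformly bounded curvature
converges exponentially fast to an extremal metric.
\end{abstract}

\section{Introduction}

According to the Yau-Tian-Donaldson conjecture, the existence of a canonical
metric in a K\"ahler class is governed by $K$-stability. The Calabi flow is a
natural way to look for such a metric, and one expects stability to force its
convergence. On a toric surface, Huang \cite{H2} confirms this when the curvature
stays bounded along the flow. In this note, we give a simpler proof of the three
theorems of that paper. The first two concern a single metric on a toric surface
$X$ with Delzant polygon $P$.

\begin{thm}\label{dia}
Let $u$ be a normalized symplectic potential on $P$ with
$$
|Rm|\leq C_1,\qquad \int_{\partial P}u~d\sigma\leq C_2 .
$$
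Then $\max_{\bar P}u$ and the diameter of $X$ are bounded in terms of $C_1$, $C_2$
and $P$.
\end{thm}

\begin{thm}\label{M}
Every $u$ as in Theorem \ref{dia} satisfies the $M$-condition, with
$M=M(C_1,C_2,P)$.
\end{thm}

The third one is the application to the flow.

\begin{thm}\label{convergence}
Assume that $(X,P)$ is analytic relative $K$-stable. Consider a Calabi flow with
toric invariant initial metric in the K\"ahler class of $P$, defined for all
$t\geq0$ and with uniformly bounded Riemannian curvature. Then the corresponding
modified Calabi flow converges, exponentially fast in every $C^k$ norm, to an
extremal metric in the same class.
\end{thm}

Let us recall the earlier proofs. In \cite{H2}, Huang computes the components of
the curvature on $\partial P$ and uses them to bound the gradient of $u-u_0$,
where $u_0$ is the Guillemin potential. He then extracts a limit flow by means of
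Donaldson's compactness theory \cite{D3}. He concludes with the distance
decreasing property of Calabi-Chen \cite{CC}, the $C^{3,\alpha}$ estimate of
Chen-He \cite{ChenHe} and the stability theorem of Huang-Zheng \cite{HZ}. The
sequel \cite{H3} treats all dimensions and avoids the $M$-condition, but it keeps
the boundary computations and these last three results. The shortest route we know
is due to Sz\'ekelyhidi \cite{Sz} and works on any compact K\"ahler manifold with
proper Mabuchi energy. It controls the metric by contradiction, using
$\epsilon$-regularity for harmonic maps, the vanishing of the Lelong numbers of
finite energy potentials, and elliptic estimates. Recently, by much deeper
methods, Chen-Li-Wang-Zheng \cite{CLWZ} proved long time existence on every
compact K\"ahler surface. Together with \cite{LWZ}, this gives convergence up to
automorphisms once an extremal metric is known to exist.

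We deduce all three theorems from the one-sided bound
\begin{equation}\label{main}
D^2u\leq C\,D^2u_0 .
\end{equation}
Its proof rests on the following observation. If $V$ is the restriction of $u$ to
a segment, then
$$
\exp\Big(\frac{C_1}{2}\big(tV'(t)-V(t)\big)\Big)\quad\text{is a convex function of }t.
$$
A bound for this function therefore bounds its derivative, and hence $tV''(t)$. As
a result, Theorems \ref{dia} and \ref{M} need only the standard toric formulas and
calculus, and their constants are explicit. For Theorem \ref{convergence} we quote
two results, both also quoted in \cite{H2}: the uniform form of $K$-stability for
polygons (Theorem \ref{stable}) and Streets' smoothing estimate (Theorem
\ref{streets}). We use no compactness theorem for metrics, no Monge-Amp\`ere
estimate, no pluripotential theory and no local stability theorem.

\begin{rmk}
Several steps are borrowed. Lemma \ref{line} is Lemma 3 of \cite{D3}. There
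Donaldson integrates it to bound $D^2u$ in the interior of $P$, assuming the
$M$-condition. The edge argument in Proposition \ref{max} is a shortened form of
one in \cite{H2}. The passage from a spectral gap to exponential convergence
follows a familiar scheme, see \cite{ChenHe}, \cite{HZ}, \cite{LZ} and \cite{Sz},
and its final step goes back to Hamilton \cite{Ha}. Our contribution is Lemma
\ref{key}, together with the observation that \eqref{main} alone suffices for all
three theorems. The borrowed steps are proved below as well.
\end{rmk}

\section{Notations and Setup}

\subsection{Toric Geometry}

The formulas in this subsection come from Abreu \cite{A1}, Guillemin \cite{G1} and
Donaldson \cite{D1}, \cite{D2}. Write $P=\{l_1>0,\ldots,l_d>0\}$, where
$l_i(x)=\langle x,n_i\rangle-c_i$ and $n_i$ is the primitive inward normal of the
$i$-th edge. On that edge, $d\sigma$ is arc length divided by $|n_i|$. The
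Guillemin potential and its Hessian are
\begin{equation}\label{u0}
u_0=\frac12\sum_i l_i\ln l_i,\qquad
D^2u_0(v,v)=\frac12\sum_i\frac{\langle v,n_i\rangle^2}{l_i}.
\end{equation}
A symplectic potential is a function $u\in u_0+C^\infty(\bar P)$ whose
restrictions to $P$ and to the open edges have positive definite Hessian. We fix
$x_0\in P$ and call $u$ normalized if $u(x_0)=0$ and $Du(x_0)=0$. In this case
$u\geq0$, and $u$ increases along the rays from $x_0$, so that
\begin{equation}\label{L1}
\int_Pu~dx\leq C(P)\int_{\partial P}u~d\sigma .
\end{equation}

On the dense open set $P\times T^2\subset X$, the metric of $u$ is
$u_{ij}dx_idx_j+u^{ij}d\eta_id\eta_j$. The inverse Hessian $(u^{ij})$ is smooth on
$\bar P$, and the moment map identifies $C^\infty(\bar P)$ with the invariant
smooth functions on $X$. Up to a universal factor, which we absorb in $|Rm|$, the
curvature tensor is $u^{ij}_{~kl}=\partial_k\partial_lu^{ij}$, measured with the
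metric $u_{ij}$. So $|Rm|\leq C_1$ implies that, for all covectors $a$ and vectors
$v$,
\begin{equation}\label{curv}
\big|u^{ij}_{~kl}\,a_ia_jv^kv^l\big|\leq C_1\,(u^{ij}a_ia_j)(u_{kl}v^kv^l).
\end{equation}
The scalar curvature is $R_u=-u^{ij}_{~ij}$. For $\psi\in C^\infty(\bar P)$,
integration by parts gives
\begin{equation}\label{parts}
\int_Pu^{ij}\psi_{ij}~dx=2\int_{\partial P}\psi~d\sigma-\int_PR_u\psi~dx .
\end{equation}

The two functions $l_i$ which vanish at a vertex form affine coordinates
$(x_1,x_2)$. We call them the standard coordinates at that vertex. On the edge
$x_2=0$ we have $d\sigma=dx_1$. Given $x\in\bar P$, there is a vertex $p$ such
that $l_j(x)>0$ whenever $l_j(p)>0$. Since $\bar P$ is compact, $p$ can be chosen
so that these values $l_j(x)$ have a positive lower bound independent of $x$. Thus
there is $\delta=\delta(P)>0$ such that, in the standard coordinates at $p$,
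\begin{equation}\label{box}
\{\,y:\ y_i\geq0,\ |y_i-x_i|\leq\delta\ \text{ for } i=1,2\,\}\subset\bar P .
\end{equation}

\subsection{Calabi Flow and Modified Calabi Flow}

Let $\theta$ be the affine function for which
$$
\mathcal L(\psi)=2\int_{\partial P}\psi~d\sigma-\int_P\theta\psi~dx
$$
vanishes on all affine functions, and put $w=R_u-\theta$. Then \eqref{parts}
becomes
\begin{equation}\label{weak}
\int_Pw\psi~dx=\mathcal L(\psi)-\int_Pu^{ij}\psi_{ij}~dx .
\end{equation}
In particular, $w$ is orthogonal to the affine functions. Regarded as a function
on $X$ through the moment map, $\theta$ is a Killing potential. So the metric is
extremal if $w=0$.

On $P$, the Calabi flow is $\partial_tu=\underline R-R_u$, where $\underline R$ is
the average scalar curvature. The modified Calabi flow of \cite{HZ} is
$$
\partial_tu=-w .
$$
The two solutions differ by the affine function $t(\theta-\underline R)$, so their
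metrics are isometric at each time. On the fixed complex manifold $(X,J)$, with
$\omega_\varphi=\omega+2\sqrt{-1}\partial\bar\partial\varphi$, the modified flow
is $\partial_t\varphi=w$. Other conventions for the constants only rescale
$\varphi$ and $t$. The modified Mabuchi energy
$$
\mathcal M(u)=-\int_P\ln\det(D^2u)~dx+\mathcal L(u)
$$
is unchanged when an affine function is added to $u$. By \eqref{weak} with
$\psi=\partial_tu$, it satisfies $\frac{d}{dt}\mathcal M=-\int_Pw^2\,dx\leq0$
along the modified flow.

\subsection{Relative $K$-Stability}

\begin{defn}
We call $(X,P)$ analytic relative $K$-stable when $\mathcal L(f)>0$ for every
piecewise linear convex function $f$ which is not affine on $P$.
\end{defn}

We use this condition through the following fact about convex functions on
polygons.

\begin{thm}[Donaldson, Wang-Zhou]\label{stable}
For an analytic relative $K$-stable toric surface $(X,P)$, there is $\lambda>0$
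such that every normalized symplectic potential satisfies
\begin{equation}\label{uniform}
\mathcal L(u)\geq\lambda\int_{\partial P}u~d\sigma .
\end{equation}
\end{thm}

Indeed, Proposition 5.2.2 of \cite{D1} reduces \eqref{uniform} to the positivity
of $\mathcal L$ on non-affine convex functions with integrable boundary values. In
dimension two, Theorem 4.1 and Corollary 4.1 of \cite{WZ} reduce this positivity
to the piecewise linear case.

\section{The Regularity Theorem}

This section is needed only for Theorem \ref{convergence}. We write
$\|T\|=\sup_X|T|$. Norms and covariant derivatives refer to the evolving metric.

\begin{thm}[Streets {\cite[Theorem 1.3]{St}}]\label{streets}
If a Calabi flow on a compact K\"ahler manifold of dimension $n$ has
$\|Rm\|\leq C_1$ on $[0,T]$, then
$\|\nabla^kRm\|\leq C(k,n)\,(C_1+t^{-1/2})^{1+k/2}$ for all $k\geq0$ and
$t\in(0,T]$.
\end{thm}

We also use the interpolation inequality
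\begin{equation}\label{interp}
\|\nabla T\|^2\leq C\,\|T\|\,\|\nabla^2T\|
\end{equation}
for tensors on a closed manifold, with $C$ independent of the metric. To see it,
apply Taylor's formula in a parallel frame along the geodesic with unit initial
vector $e$. This gives $|\nabla_eT|\leq\frac2r\|T\|+\frac r2\|\nabla^2T\|$ for
every $r>0$, and we minimize over $r$.

\begin{cor}\label{reg}
Along a modified Calabi flow on $[0,\infty)$ with $\|Rm\|\leq C_1$, each
$\|\nabla^kw\|$ is bounded uniformly for $t\geq1$.
\end{cor}

\begin{proof}
By Theorem \ref{streets}, it is enough to bound $b_k=\|\nabla^k\theta\|$. The
number $b_0=\max_{\bar P}|\theta|$ is fixed. Since $J\nabla\theta$ is a Killing
field, we have $\nabla^3\theta=Rm*\nabla\theta$, so $b_3\leq Cb_1$. By
\eqref{interp}, $b_2^2\leq Cb_1b_3\leq Cb_1^2$, and then
$b_1^2\leq Cb_0b_2\leq Cb_0b_1$. This bounds $b_1$ and $b_2$. The other $b_k$ are
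bounded inductively by differentiating $\nabla^3\theta=Rm*\nabla\theta$.
\end{proof}

\section{Diameter Control}

In this section and the next one, $u$ is as in Theorem \ref{dia}, $C_1>0$, and $C$
denotes constants depending only on $C_1$, $C_2$ and $P$. We begin with the
maximum of $u$.

\begin{prop}\label{max}
We have $0\leq u\leq C$ on $\bar P$.
\end{prop}

\begin{proof}
By convexity, it suffices to bound $u$ at a vertex. Take standard coordinates
there, and let $V(t)=u(t,0)$ and $h=1/V''$. Since $V''-\frac1{2t}$ is smooth at
$t=0$, we have $h(0)=0$ and $h'(0)=2$. As we approach the open edge $x_2=0$,
$u_{22}\to\infty$ while $u_{12}$ stays bounded. Hence
$$
u^{11}=\big(u_{11}-u_{12}^2/u_{22}\big)^{-1}\to h,\qquad u^{11}u_{11}\to1 .
$$
As $u^{11}$ is smooth up to the boundary, \eqref{curv} gives
$h''(t)=u^{11}_{~11}(t,0)\geq-C_1$.

Let $\epsilon$ be the smaller of $1/C_1$ and half the $d\sigma$-length of the
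edge. On $(0,2\epsilon)$ we get $h\geq2t-C_1t^2/2\geq t$, so $V-t\ln t$ is concave
on $[0,2\epsilon]$. Since $V\geq0$, it follows that for $0<s<\epsilon$,
$$
V(0)\leq2V(s)-V(2s)+2s\ln2\leq2V(s)+2s .
$$
Averaging over $s$ gives $V(0)\leq2C_2/\epsilon+\epsilon$.
\end{proof}

On an interior segment, $(1/V'')''$ is controlled from above.

\begin{lem}[Donaldson]\label{line}
Let $V(t)=u(x+tv)$ with $v\neq0$. Then $(1/V'')''\leq C_1$ wherever $x+tv\in P$.
\end{lem}

\begin{proof}
We may work at $t=0$. Put $a_i=u_{ij}(x)v^j/V''(0)$ and $k(t)=u^{ij}(x+tv)a_ia_j$.
Since $a_iv^i=1$, the Cauchy-Schwarz inequality gives $k\geq1/V''$, with equality
at $t=0$. By \eqref{curv},
$$
(1/V'')''(0)\leq k''(0)\leq C_1k(0)V''(0)=C_1 .
$$
\end{proof}

The next lemma is the key step.

\begin{lem}\label{key}
Let $V:[0,1]\to[0,A]$ be continuous, and smooth on $(0,1)$ with $V''>0$ and
$(1/V'')''\leq K$, where $K>0$. Then
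$$
tV''(t)\leq\frac8K\,e^{2KA}\qquad\text{for }0<t\leq\frac12 .
$$
\end{lem}

\begin{proof}
Let $B(t)=V(0)-V(t)+tV'(t)$. Then $B\geq0$ by convexity, and $B'=tV''$. The
function $1/V''-Kt^2/2$ is concave and its limit at $0$ is nonnegative. So its
quotient by $t$, which is $1/B'-Kt/2$, is nonincreasing. This says that
$B''+\frac K2(B')^2\geq0$, that is,
$$
E=e^{KB/2}\ \text{ is convex.}
$$
The convexity of $V$ gives $V'(\frac34)\leq4A$, hence $B(\frac34)\leq4A$. Since
$E\geq1$, we get for $t\leq\frac12$
$$
\frac K2\,tV''(t)\leq E'(t)\leq\frac{E(\frac34)-E(t)}{\frac34-t}\leq4e^{2KA}.
$$
\end{proof}

\begin{prop}\label{hess}
We have $D^2u\leq C\,D^2u_0$ on $P$.
\end{prop}

\begin{proof}
Given $x\in P$, take standard coordinates as in \eqref{box}, with basis $e_1,e_2$.
Fix $i$ and let $s=\min(x_i,\delta)$. The segment from $x-se_i$ to $x+\delta e_i$
lies in $\bar P$, and its interior lies in $P$ because it contains $x$.
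Parametrize it by $[0,1]$, so that $x$ corresponds to $t=s/(s+\delta)\leq\frac12$.
By Proposition \ref{max} and Lemma \ref{line}, Lemma \ref{key} applies to $u$ on
this segment and gives
$$
s(s+\delta)\,u_{ii}(x)\leq C .
$$
Since $x_i$ is bounded on $P$, we obtain $u_{ii}(x)\leq C/x_i$. As $D^2u$ is
positive definite, \eqref{u0} now gives
$$
D^2u(v,v)\leq2\sum_iu_{ii}\,(v^i)^2\leq C\sum_i\frac{(v^i)^2}{x_i}
\leq C\,D^2u_0(v,v).
$$
\end{proof}

\begin{cor}\label{seg}
Let $y,z\in\bar P$ be the endpoints of an open segment in $P$, and let
$V(t)=u((1-t)y+tz)$. Then
$$
V''(t)\leq\frac{C\,|z-y|}{t(1-t)}\qquad\text{for }0<t<1 .
$$
\end{cor}

\begin{proof}
On the segment,
$l_i=(1-t)l_i(y)+tl_i(z)\geq t(1-t)\,|\langle z-y,n_i\rangle|$. Insert this in
\eqref{u0} with $v=z-y$ and use Proposition \ref{hess}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dia}]
The maximum of $u$ is bounded by Proposition \ref{max}. Fix a vertex $y$. Its
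preimage in $X$ is a single point $O$. Any point $(z,\eta)\in P\times T^2$ is
joined to $O$ by the path $((1-t)y+tz,\eta)$. By Corollary \ref{seg}, the length
of this path is
$$
\int_0^1\sqrt{V''(t)}~dt\leq C\int_0^1\frac{dt}{\sqrt{t(1-t)}}=C\pi .
$$
Since $P\times T^2$ is dense in $X$, the diameter is at most $2C\pi$.
\end{proof}

\section{$M$-condition}

The following notion is introduced in \cite{D3}.

\begin{defn}
For a segment in $P$ from $y$ to $z$, let $\nu=(z-y)/|z-y|$, and let
$y'=(2y+z)/3$ and $z'=(y+2z)/3$ be its points of trisection. The $M$-condition
requires that $|Du(z')\cdot\nu-Du(y')\cdot\nu|<M$ for all such segments.
\end{defn}

\begin{proof}[Proof of Theorem \ref{M}]
With $V$ and $C$ as in Corollary \ref{seg},
$$
|Du(z')\cdot\nu-Du(y')\cdot\nu|=\frac1{|z-y|}\int_{1/3}^{2/3}V''(t)~dt<2C .
$$
\end{proof}

\section{Energy Decay}

We now show that \eqref{main} makes $\int_Pw^2\,dx$ decay exponentially. For
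$\psi\in C^\infty(\bar P)$, let
$$
Q_u(\psi)=\int_Pu^{ia}u^{jb}\psi_{ij}\psi_{ab}~dx .
$$
In the holomorphic coordinates $z_j=u_j+\sqrt{-1}\eta_j$, the field
$\nabla^{1,0}\psi$ is a constant multiple of $\sum\psi_j\,\partial/\partial z_j$.
So $Q_u(\psi)$ is a constant multiple of
$\int_X|\bar\partial\nabla^{1,0}\psi|^2$, the quadratic form of the Lichnerowicz
operator. We need this only for the fixed potential $u_0$. Its Lichnerowicz
operator is elliptic and self-adjoint, and it commutes with the torus action. Thus
it has discrete spectrum on invariant functions. By the formula for $Q_{u_0}$, its
kernel there consists of the affine functions. Hence there is $\kappa=\kappa(P)>0$
such that
\begin{equation}\label{gap}
Q_{u_0}(\psi)\geq\kappa\int_P\psi^2~dx
\end{equation}
whenever $\psi$ is orthogonal to the affine functions.

\begin{prop}\label{decay}
Let $u(t)$ be a modified Calabi flow with $D^2u(t)\leq C_3\,D^2u_0$ for all $t$.
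Then
$$
\int_Pw(t)^2~dx\leq e^{-2\kappa t/C_3^2}\int_Pw(0)^2~dx .
$$
\end{prop}

\begin{proof}
We have $\partial_tu^{ij}=u^{ia}u^{jb}w_{ab}$. Differentiate \eqref{weak} in $t$
with $\psi$ fixed, and then take $\psi=w(t)$. This gives
$$
\frac{d}{dt}\int_Pw^2~dx=-2Q_u(w).
$$
Let $H=(u^{ij})$, $H_0=(u_0^{ij})$ and $W=D^2w$. Then $H\geq C_3^{-1}H_0$, and the
matrices $WHW$ and $WH_0W$ are positive semidefinite. Therefore
$$
\operatorname{tr}(HWHW)\geq C_3^{-1}\operatorname{tr}(H_0WHW)
\geq C_3^{-2}\operatorname{tr}(H_0WH_0W),
$$
so $Q_u(w)\geq C_3^{-2}Q_{u_0}(w)$. Since $w$ is orthogonal to the affine
functions, \eqref{gap} applies to $w$, and the result follows.
\end{proof}

\section{Relative $K$-Stability}

Stability supplies the constant $C_2$. The following lemma is due to Donaldson
\cite[Section 5.1]{D1}, and we include its short proof.

\begin{lem}\label{proper}
If \eqref{uniform} holds, then every normalized symplectic potential satisfies
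$$
\mathcal M(u)\geq\frac\lambda2\int_{\partial P}u~d\sigma-C(\lambda,P).
$$
\end{lem}

\begin{proof}
Let $\epsilon>0$. Apply $\ln s\leq\epsilon s-\ln\epsilon$ to the eigenvalues of
$D^2u$ with respect to $D^2u_0$. We get
$$
\ln\det(D^2u)\leq\ln\det(D^2u_0)+\epsilon\,u_0^{ij}u_{ij}-2\ln\epsilon .
$$
By \eqref{parts} for the potential $u_0$ and $\psi=u-u_0$, together with
\eqref{L1},
$$
\int_Pu_0^{ij}u_{ij}~dx\leq C(P)\Big(1+\int_{\partial P}u~d\sigma\Big).
$$
Now take $\epsilon=\lambda/(2C(P))$ and use \eqref{uniform}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convergence}]
Let $u(t)$ be the modified Calabi flow. Below, $t\geq1$, and $c$ and $C$ are
positive constants independent of $t$. Since $\mathcal M$ is nonincreasing,
Theorem \ref{stable} and Lemma \ref{proper} bound the boundary integral of the
normalization of $u(t)$ at all times. Normalizing does not change $D^2u$. So
Theorem \ref{dia} and Propositions \ref{hess} and \ref{decay} give
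$$
\operatorname{diam}(X,g(t))\leq C,\qquad\int_Pw^2~dx\leq Ce^{-ct}.
$$

Next we make the decay pointwise. The volume of $X$ is fixed, and the curvature
and the diameter are bounded. By the Bishop-Gromov inequality, a ball of radius
$r\leq1$ has volume at least $cr^4$. By Corollary \ref{reg}, $m=\|w\|$ and
$\|\nabla w\|$ are bounded, so $|w|\geq m/2$ on some ball of radius $cm\leq1$.
Hence $m^6\leq C\int_Pw^2\,dx$, and $\|w\|$ decays exponentially. By
\eqref{interp} and Corollary \ref{reg}, $\|\nabla^{k+1}w\|^2\leq C(k)\|\nabla^kw\|$.
Thus every $\|\nabla^kw\|$ decays exponentially.

It remains to pass to fixed norms on $(X,J)$. There
$$
\partial_t\varphi=w,\qquad\partial_tg=\nabla^2w+\nabla^2w(J\cdot,J\cdot).
$$
Since $\int_1^\infty\|\partial_tg\|\,dt<\infty$, the metrics $g(t)$ are uniformly
equivalent to $g(1)$. Let $\hat\nabla$ be the connection of $g(1)$ and let
$\Gamma=\nabla-\hat\nabla$. Then $\partial_t\Gamma=g^{-1}*\nabla\partial_tg$, so
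every $\nabla^j\partial_t\Gamma$ decays exponentially. For any tensor $T$,
$\hat\nabla^kT$ is linear in $T,\ldots,\nabla^kT$, with coefficients polynomial in
the $\hat\nabla^j\Gamma$, $j<k$. Suppose these $\hat\nabla^j\Gamma$ are uniformly
bounded, which is an empty assumption for $k=0$. Then $\hat\nabla^kw$ and
$\partial_t\hat\nabla^k\Gamma=\hat\nabla^k\partial_t\Gamma$ decay exponentially,
and so $\hat\nabla^k\Gamma$ is uniformly bounded too. By induction, $w$ decays
exponentially in every fixed $C^k$ norm. The rate can be taken independent of $k$,
because $\|w\|_{C^k}^2\leq C(k)\|w\|_{C^0}\|w\|_{C^{2k}}$.

Integrating $\partial_t\varphi=w$, we see that $\varphi(t)$ converges
exponentially fast in every $C^k$ norm to a smooth invariant function
$\varphi_\infty$. The form $\omega_{\varphi_\infty}$ is positive by the uniform
equivalence of the metrics. It has $w=0$, so it is extremal.
\end{proof}

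\section{Discussion}

Stability is used only through \eqref{uniform}. For a polarized toric surface with
vanishing Futaki invariant, Donaldson \cite{D1} derives \eqref{uniform} from
algebraic $K$-stability, where only rational piecewise linear functions are
tested. So our proof also gives the variant of Theorem \ref{convergence} stated in
the last section of \cite{H2}.

The dimension matters only in Theorem \ref{stable} and Proposition \ref{max}.
Elsewhere it changes nothing but constants and exponents. Although this is not
needed above, we show that Proposition \ref{max} holds in every dimension $n$. The
idea is to replace the edge by the image of a $\mathbb C^*$-orbit.

In standard coordinates at a vertex, let $l=x_1+\cdots+x_n$, $a=Dl$, $H=(u^{ij})$
and $h=H(a,a)$. Fix $\epsilon\leq2/C_1$ so small that the closure of
$S=\{x_i>0,\ l<\epsilon\}$ meets no facet other than the coordinate ones. By the
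Guillemin boundary conditions, $h=2l+O(l^2)$, $h>0$ on $\bar S\setminus\{0\}$, and
the field $v=Ha/h$ is tangent to the coordinate facets. Since $a(v)=1$, each
$y\in S$ is the endpoint of an integral curve $x(t)\in S$, $0<t\leq l(y)$, with
$l(x(t))=t$. Put $b=Dh$. The symmetry of $u_{ijk}$ gives $(\partial_vH)a=Hb/h$,
and we have $D^2u(v,v)=1/h$. By \eqref{curv} and the Cauchy-Schwarz inequality,
$$
\frac{d^2}{dt^2}h(x(t))=D^2h(v,v)+\frac{H(a,a)H(b,b)-H(a,b)^2}{h^3}\geq-C_1 .
$$
As before, $h(x(t))\geq t$. Along the curve, $u(0)-u(x)+Du(x)\cdot x$ tends to $0$
as $t\to0$ and has derivative $D^2u(x,v)=t/h\leq1$. Since $u$ is convex and
nonnegative, we get
$$
u(0)\leq u(y)-Du(y)\cdot y+\epsilon\leq2u(y/2)+\epsilon .
$$
Averaging over $y\in S$ and using \eqref{L1} bounds $u(0)$.

Thus Theorems \ref{dia} and \ref{M} hold in all dimensions. So does Theorem
\ref{convergence} if \eqref{uniform} is taken as the hypothesis, which recovers
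the main theorem of \cite{H3}.

\begin{thebibliography}{99}

\bibitem{A1} M. Abreu, {\em K\"ahler geometry of toric varieties and extremal
metrics}, Internat. J. Math. 9 (1998), 641-651.

\bibitem{CC} E. Calabi and X.X. Chen, {\em The space of K\"ahler metrics II},
J. Differential Geom. 61 (2002), 173-193.

\bibitem{ChenHe} X.X. Chen and W.Y. He, {\em On the Calabi flow}, Amer. J. Math.
130 (2008), 539-570.

\bibitem{CLWZ} X.X. Chen, H.Z. Li, B. Wang and K. Zheng, {\em Long-time existence
of the Calabi flow on compact K\"ahler surfaces}, arXiv:2612.22487.

\bibitem{D1} S.K. Donaldson, {\em Scalar curvature and stability of toric
varieties}, J. Differential Geom. 62 (2002), 289-349.

\bibitem{D2} S.K. Donaldson, {\em Interior estimates for solutions of Abreu's
equation}, Collect. Math. 56 (2005), 103-142.

\bibitem{D3} S.K. Donaldson, {\em Extremal metrics on toric surfaces: a continuity
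method}, J. Differential Geom. 79 (2008), 389-432.

\bibitem{G1} V. Guillemin, {\em K\"ahler structures on toric varieties},
J. Differential Geom. 40 (1994), 285-309.

\bibitem{Ha} R.S. Hamilton, {\em Three-manifolds with positive Ricci curvature},
J. Differential Geom. 17 (1982), 255-306.

\bibitem{H2} H.N. Huang, {\em Toric surfaces, $K$-stability and Calabi flow},
arXiv:1207.5964.

\bibitem{H3} H.N. Huang, {\em Convergence of the Calabi flow on toric varieties
and related K\"ahler manifolds}, arXiv:1207.5969.

\bibitem{HZ} H.N. Huang and K. Zheng, {\em Stability of Calabi flow near an
extremal metric}, arXiv:1007.4571.

\bibitem{LWZ} H.Z. Li, B. Wang and K. Zheng, {\em Regularity scales and
convergence of the Calabi flow}, arXiv:1501.01851.

\bibitem{LZ} H.Z. Li and K. Zheng, {\em K\"ahler non-collapsing, eigenvalues and
the Calabi flow}, arXiv:1309.4304.

\bibitem{St} J. Streets, {\em The long time behavior of fourth order curvature
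flows}, Calc. Var. Partial Differential Equations 46 (2013), 39-54,
arXiv:1103.4136.

\bibitem{Sz} G. Sz\'ekelyhidi, {\em Remark on the Calabi flow with bounded
curvature}, arXiv:1209.2649.

\bibitem{WZ} X.J. Wang and B. Zhou, {\em On the existence and nonexistence of
extremal metrics on toric K\"ahler surfaces}, Adv. Math. 226 (2011), 4429-4455.

\end{thebibliography}
\end{document}
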